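\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\e}{{\mathbb S}}
\newcommand{\dd}{\mathrm d}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations and conventions}
\newtheorem{const}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Integrable embeddings, chords and the semicharacteristic}
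\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A submanifold of codimension $m$ of $\EE^n$ is \emph{weakly integrable (WI)}
if it lies in a fiber of a submersion $\EE^n\to\EE^m$, and \emph{strongly
integrable (SI)} if it is a whole fiber. Hector and Peralta-Salas classified
the WI submanifolds of codimension $m\geq2$, and with them the compact leaves
of foliations of $\EE^n$. Their answer involves the semicharacteristic in
dimensions $3$ and $7$.

We give a short proof of this classification. It rests on one parity
computation, carried out on the chords of the submanifold and valid in all odd
dimensions. Immersion theory, cobordism and the separate arguments in
dimensions $3$ and $7$ are no longer needed. The same computation shows that
no knot in $\EE^3$ is SI, and determines the compact SI $k$-submanifolds of
$\EE^{2k+1}$ with any number of components.
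\end{abstract}

\section{Introduction and description of results}

\subsection{Introduction}

This paper is about recognizing the submanifolds of Euclidean space that occur
in the fibers of submersions. We first fix the setting.

\begin{notations}
(1) Manifolds are smooth, and have no boundary unless we say so. Submanifolds
are properly embedded; they may be non-compact or disconnected.

(2) $L$ has dimension $k\geq1$ and codimension $m=n-k\geq2$ in a connected
non-compact Riemannian $n$-manifold $M$, usually the Euclidean space $\EE^n$.
Its tangent and normal bundles are $T(L)$ and $\nu(L)$.

(3) For $L$ compact of odd dimension, the \emph{semicharacteristic} is
\[
\chi^*(L)=\sum_{i<k/2}\dim H^i(L;\ZZ_2)\ \bmod 2 .
\]
\end{notations}

\begin{definition}[\cite{HP}]
$L\subset M$ is \emph{weakly integrable (WI)} if $L\subset\Phi^{-1}(0)$ for
some submersion $\Phi:M\to\EE^m$, and \emph{strongly integrable (SI)} if one
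can arrange $L=\Phi^{-1}(0)$. A parallelizable $k$-manifold is \emph{totally
weakly integrable (TWI)} if all its embeddings with trivial normal bundle, in
all $\EE^n$ with $n\geq k+2$, are WI.
\end{definition}

The problem goes back to Costa, Gasc\'on and Gonz\'alez-L\'opez \cite{CGG}.
Miyoshi applied the h-principle to the case of links \cite{Mi95}; see
\cite{Mi13} for a correction and for knots in open $3$-manifolds. Hector and
Peralta-Salas \cite{HP} then classified the WI submanifolds of $\EE^n$.

Their proof uses the h-principle to turn the problem into the computation of
one obstruction. To compute it they use the Hirsch--Smale theory, the regular
homotopy of all embeddings in $\EE^{2k}$, a compression to codimension one and
a theorem of Bredon and Kosinski \cite{BK}. Dimensions $3$ and $7$ require
further arguments, due to Takase, which produce a suitable manifold bounded by
$L$; for $k=7$ they involve the image of the $J$-homomorphism, framed surgery
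and an embedding theorem for $8$-manifolds. Links in $\EE^3$ are treated
separately, by means of diagrams.

We keep the first reduction and replace the whole computation by an argument
on $L\times L$. Apart from textbook topology we quote two theorems: the
Phillips--Gromov h-principle and Adams' theorem on the Hopf invariant. The
second is used once, to see that the obstruction vanishes for $k\neq3,7$. No
result of \cite{HP} is used.

\subsection{Main results}

The first three statements make up the classification of Hector and
Peralta-Salas. They contain Theorems C, D, F and Corollary G of \cite{HP}.
Theorem A and Corollary B of that paper are reproved in Section~\ref{s.gen}.

\begin{mainthm}\label{A}
A $k$-submanifold $L\subset\EE^n$, $n\geq k+2$, is WI if and only if it is a
union of leaves of a $k$-dimensional foliation of $\EE^n$. Moreover:
\begin{enumerate}
\item For $n\geq2k+1$, $L$ is WI if and only if it is parallelizable.
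\item For $n\leq2k$, $L$ is WI if and only if $T(L)$ and $\nu(L)$ are trivial
and, in case $k\in\{3,7\}$, every compact component of $L$ has $\chi^*=0$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{B}
A parallelizable $k$-manifold is always TWI if $k\notin\{3,7\}$. If
$k\in\{3,7\}$, it is TWI exactly when all its compact components have
$\chi^*=0$.
\end{maincor}

\begin{maincor}\label{C}
Let $k\in\{3,7\}$. Every embedding of $\e^k$ in $\EE^n$ is WI if $n\geq2k+1$.
If $n\leq 2k$, no foliation of $\EE^n$ has a leaf diffeomorphic to $\e^k$.
\end{maincor}

A \emph{framing} of $L\subset\EE^n$ is a field of bases
$\sigma=(\sigma_1,\dots,\sigma_m)$ of $\nu(L)$. We view it as a map to the
Stiefel manifold $\VV_{n,m}$ of independent $m$-tuples in $\RR^n$, and call it
\emph{inessential} if this map is homotopic to a constant. When $L$ is compact
and $n=2k+1$, the \emph{self-linking number} is $\slk(\sigma)=\lk(L',L)$, where
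$L'$ is $L$ pushed slightly along $\sigma_m$. The heart of the proof is the
following congruence.

\begin{mainthm}\label{D}
Let $k$ be odd and let $L\subset\EE^{2k+1}$ be a compact connected
$k$-submanifold with an inessential framing $\sigma$. Then
$\slk(\sigma)\equiv\chi^*(L)\bmod2$.
\end{mainthm}

To prove it we extend $\sigma$ to all of $\EE^{2k+1}$ and consider the
manifold $Z$ of chords of $L$ which lie in the span of $\sigma$ at their own
midpoint. Reading these chords in the frame $\sigma$ gives a map $Z\to\e^k$.
Its degree is the self-linking number mod $2$. Since the map changes sign when
the chord is reversed, a Borsuk--Ulam argument gives the parity of the degree.

Theorem \ref{D} also settles strong integrability in $\EE^{2k+1}$.

\begin{mainthm}\label{E}
Let $L\subset\EE^{2k+1}$ be a compact parallelizable $k$-submanifold with
components $L_1,\dots,L_r$, and put $\ell_i=\sum_{j\neq i}\lk(L_i,L_j)$.
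\begin{enumerate}
\item For $k$ odd, $L$ is SI if and only if $\ell_i\equiv\chi^*(L_i)\bmod2$
for all $i$.
\item For $k$ even, $L$ is SI if and only if it can be oriented so that all
$\ell_i$ vanish.
\end{enumerate}
In particular $\e^1$, $\e^3$ and $\e^7$ have no SI embedding in $\EE^3$,
$\EE^7$ and $\EE^{15}$ respectively.
\end{mainthm}

The cases $k=1$ and $r=1$ are in \cite{HP}, where the others are left open.

\subsubsection*{Relation to earlier work}

Theorem \ref{D} and Proposition \ref{p.degree} are, in substance, cases of
Kervaire's relation between the generalized curvatura integra, the
semicharacteristic and the Hopf invariant \cite{Ke56,Ke57}, which he derived
from his theory of relative characteristic classes. We do not use that
relation, and what we offer here is the direct proof by chords. Formula
\eqref{diag} is the simplest case of Haefliger's formula for the equivariant
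class of the diagonal \cite{Ha61}. Nakaoka \cite{Na} used such formulas to
prove Borsuk--Ulam theorems, and the splitting of the diagonal class that
produces $\chi^*$ appears in work of Thomas \cite{Th}. Computing self-linking
numbers on the space of chords is classical \cite{Wh69}. The handle in
Proposition \ref{p.degree} is a case of Milnor's connected sum formula
\cite{Mi56}.

\subsection{Organization of the paper}

Section \ref{s.gen} reduces integrability to a question about framings, along
the lines of \cite{Mi95,HP}. Section \ref{s.prel} introduces the degree of a
framing. Theorem \ref{D} is proved in Sections \ref{s.BU} and \ref{s.chords},
the classification in Section \ref{s.WI}, and Theorem \ref{E} in
Section~\ref{s.SI}.

\section{General theory}\label{s.gen}

We need the h-principle for submersions in its relative form
\cite{Ph,Gr,Ha71}; see also \cite[Section 7.2]{EM}.

\begin{theorem}[Phillips, Gromov]\label{t.h}
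Let $U$ be a closed codimension $0$ submanifold with boundary of a manifold
$X$, such that $X\setminus\Int U$ has no compact component. Let $\varphi$ be a
smooth map from $X$ to an open set $Y\subset\EE^m$. Suppose that some
$\RR^m$-valued $1$-form on $X$ has rank $m$ everywhere and equals $\dd\varphi$
near $U$. Then there is a submersion $X\to Y$ equal to $\varphi$ on $U$.
\end{theorem}

\begin{proposition}\label{p.h}
$L\subset M$ is WI if and only if there are everywhere independent vector
fields $\sigma_1,\dots,\sigma_m$ on $M$ that span $\nu(L)$ along $L$, that is,
if and only if $\nu(L)$ extends to a trivial subbundle of $T(M)$. It is SI if
and only if, in addition, one can take $\sigma_i=\nabla\Xi_i$ along $L$ for
some smooth $\Xi:M\to\EE^m$ with $\Xi^{-1}(0)=L$.
\end{proposition}

\begin{proof}
For necessity take $\sigma_i=\nabla\Phi_i$. Conversely, the form
$\Theta=(\langle\sigma_i,\cdot\rangle)_i$ has rank $m$. In the weak case, use
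a tubular neighborhood to choose a smooth $\Xi:M\to\EE^m$ with $\Xi=0$ and
$\dd\Xi=\Theta$ along $L$. In the strong case such a $\Xi$ is given. Near $L$
all convex combinations of $\Theta$ and $\dd\Xi$ have rank $m$. After a cutoff
we may therefore assume that $\Theta=\dd\Xi$ near a closed tubular
neighborhood $N$ of $L$.

Since $m\geq2$, the manifold $M\setminus\Int N$ is connected and non-compact.
In the weak case apply Theorem \ref{t.h} to $(X,U,Y)=(M,N,\EE^m)$. In the
strong case apply it to $(M\setminus L,\,N\setminus L,\,\EE^m\setminus\{0\})$
and extend the resulting submersion by $0$ on $L$.
\end{proof}

\begin{corollary}\label{c.h}
If $M$ is contractible, the following conditions are equivalent, and they
imply that $T(L)$ and $\nu(L)$ are trivial:
\begin{enumerate}
\item $L$ is WI.
\item $L$ is a union of leaves of a $k$-dimensional foliation of $M$.
\item $T(L)$, or equivalently $\nu(L)$, extends to a subbundle of $T(M)$.
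\end{enumerate}
For $M=\EE^n$ they hold if and only if $L$ has an inessential framing.
\end{corollary}

\begin{proof}
Clearly $1\Rightarrow2\Rightarrow3$. Bundles over $M$ are trivial, so
$3\Rightarrow1$ by Proposition \ref{p.h}. Finally, a map $L\to\VV_{n,m}$
extends over $\EE^n$ exactly when it is homotopic to a constant.
\end{proof}

\section{Integrability in Euclidean spaces}

\subsection{Preliminary results: the degree of a framing}\label{s.prel}

\begin{const}\label{k.degree}
The manifold $\VV_{n,m}$ is $(k-1)$-connected, and $\pi_k(\VV_{n,m})$ is
generated by
\[
\iota:\e^k\to\VV_{n,m},\qquad \iota(v)=(v,e_{k+2},\dots,e_n).
\]
This group is $\ZZ$ for $k$ even and $\ZZ_2$ for $k$ odd \cite[25.6]{St}. Let
$\xi$ be the oriented $k$-plane bundle over $\VV_{n,m}$ whose fiber is the
orthogonal complement of the frame. Then $\iota^*\xi=T(\e^k)$, and
$\sigma^*\xi=T(L)$ for any framing $\sigma$. We orient $L$ accordingly.

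If $L$ is compact and connected, define the \emph{degree} $c(\sigma)$, in
$\ZZ$ or $\ZZ_2$, by
\[
\sigma_*[L]=c(\sigma)\,\iota_*[\e^k]\in H_k(\VV_{n,m};\ZZ).
\]
On any connected $L$, the only obstruction to a null-homotopy of $\sigma$ lies
in $H^k(L;\pi_k(\VV_{n,m}))$. So $\sigma$ is always inessential if $L$ is
non-compact, and for compact $L$ it is inessential exactly when $c(\sigma)=0$.
A framing of a disconnected $L$ is inessential when it is so on each
component.
\end{const}

The case of large codimension is immediate.

\begin{lemma}\label{l.large}
If $n\geq2k+1$, every parallelizable $L\subset\EE^n$ is WI, and hence has an
inessential framing.
\end{lemma}

\begin{proof}
A tangent frame field is a map from $L$ to the $k$-connected space
$\VV_{n,k}$. It is therefore null-homotopic and extends over $\EE^n$. Apply
Corollary \ref{c.h}.
\end{proof}

\subsection{A Borsuk--Ulam lemma}\label{s.BU}

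In this subsection $L$ is compact and all coefficients are in $\ZZ_2$. Let
$T(x,y)=(y,x)$ be the involution of $L\times L$ and let $\Delta\cong L$ be the
diagonal. A map $f$ to a vector space or a sphere is \emph{odd} if
$f\circ T=-f$.

\begin{const}
For an invariant subspace $X\subset L\times L$ put
$H_T^*(X)=H^*((\e^\infty\times X)/T)$, where $T$ is antipodal on $\e^\infty$.
The double covering has a class $w\in H^1_T(X)$ and an exact transfer sequence
\[
H^{q-1}(X)\xrightarrow{\ \tr\ }H_T^{q-1}(X)\xrightarrow{\ w\ }H_T^q(X)
\xrightarrow{\ \rho\ }H^q(X),\qquad \rho\circ\tr=1+T^*.
\]
If $T$ is free on $X$, then $H_T^*(X)=H^*(X/T)$. On the diagonal,
$H_T^*(\Delta)=H^*(L)[w]$ and $\tr=0$.

We also recall how the Steenrod squares are defined \cite[Chapter VII]{SE}.
Each $a\in H^d(L)$ has an external square $Pa\in H_T^{2d}(L\times L)$ with
\[
\rho(Pa)=a\times a,\qquad Pa|_\Delta=w^da+w^{d-1}Sq^1a+\dots+Sq^da .
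\]
\end{const}

The next fact is Steenrod's. We include the short proof.

\begin{lemma}\label{l.inj}
If $u\in H_T^q(L\times L)$ satisfies $\rho u=0$ and $u|_\Delta=0$, then $u=0$.
\end{lemma}

\begin{proof}
By exactness $u=wu'$. The class $\rho u'\in H^*(L)\otimes H^*(L)$ is
symmetric, so it has the form $a\times a+b+T^*b$. Thus $u''=u'+Pa+\tr b$ lies
in $\ker\rho$, and $u=wPa+wu''$. By induction on the degree, $u$ is a sum of
terms $w^jPa_j$ in which the $a_j$ are non-zero and have distinct degrees. If
the sum is not empty, take the $a_j$ of least degree $d$. The term
$w^{j+d}a_j$ of $u|_\Delta$ cannot cancel, a contradiction.
\end{proof}

\begin{lemma}\label{l.BU}
Let $L$ be parallelizable of odd dimension $k$. Let $Z\subset L\times L$ be a
compact invariant $k$-submanifold, disjoint from $\Delta$ and homologous to
$\Delta$ mod $2$. Then every odd map $Z\to\e^k$ has degree $\chi^*(L)$ mod $2$.
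\end{lemma}

\begin{proof}
Let $\delta\in H_T^k(L\times L)$ be the image of the equivariant Thom class of
the normal bundle of $\Delta$. It vanishes on $Z$. This normal bundle is
$L\times\RR^k$ with $T$ acting by $-1$, so $\delta|_\Delta=w^k$.

The class $\rho\delta$ is the usual dual class of the diagonal,
$\sum_ia_i\times a_i^*$, where $\{a_i\}$ is a homogeneous basis of $H^*(L)$
and $\{a_i^*\}$ is the Poincar\'e dual basis \cite[Theorem 11.11]{MS}. It is
symmetric and $k$ is odd, so
\[
\rho\delta=A+T^*A,\qquad\text{where}\quad A=\sum_{\deg a_i<k/2}a_i\times a_i^* .
\]
Hence Lemma \ref{l.inj} applies to $\delta+w^k+\tr A$ and gives
\begin{equation}\label{diag}
\delta=w^k+\tr A .
\end{equation}
Restricting to $Z$ we obtain
\[
\langle w^k,[Z/T]\rangle=\langle\tr A,[Z/T]\rangle=\langle A,[Z]\rangle
=\langle A,[\Delta]\rangle=\sum_{\deg a_i<k/2}1=\chi^*(L).
\]
An odd map $Z\to\e^k$ induces a map $Z/T\to\RR P^k$ of the same degree mod
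$2$, which pulls back the generator of $H^1(\RR P^k)$ to $w$. So this degree
is $\langle w^k,[Z/T]\rangle$.
\end{proof}

\subsection{Chords and the self-linking number}\label{s.chords}

\begin{proof}[Proof of Theorem \ref{D}]
Here $n=2k+1$ and $m=k+1$, and all degrees are taken mod $2$. Extend $\sigma$
to a smooth map $\EE^n\to\VV_{n,m}$ and choose a frame field $\tau$ of its
orthogonal complement over $\EE^n$. Along $L$, $\tau$ is a parallelization of
$L$. Let $R(p)$ be the matrix sending the basis $(\tau(p),\sigma(p))$ to the
standard basis. For $(x,y)\in L\times L$ put
\[
(G,H)(x,y)=R(p)(y-x)\in\RR^k\times\RR^{k+1},\qquad p=\tfrac12(x+y).
\]
The maps $G$ and $H$ are odd, and their common zero set is $\Delta$.

(1) For small $\varepsilon>0$, $\slk(\sigma)$ is the degree of the map
\[
L\times L\to\RR^n\setminus\{0\},\qquad(x,y)\mapsto y-x+\varepsilon\sigma_m(y).
\]
Replace $\sigma_m(y)$ by $\sigma_m(q)$ and slide $q$ along the chord from $y$
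to $p$. No zero appears. Indeed, a zero would give a chord of length
$O(\varepsilon)$ parallel to $\sigma_m(q)$, whereas short chords are almost
tangent to $L$ and $\sigma_m(q)$ is almost normal. Next multiply by $R(p)$.
This keeps the degree, since $R(tp)$ deforms it to a constant matrix. Writing
$e$ for the last basis vector of $\RR^{k+1}$, we get
\[
\slk(\sigma)\equiv\deg(G,H+\varepsilon e).
\]

(2) At $(x,x)$ the differential of $G$ sends $(0,v)$ to the coordinates of $v$
in the frame $\tau(x)$. So $G$ is a submersion along $\Delta$, and
$G^{-1}(0)\setminus\Delta$ is compact. On this set $T$ acts freely, and
$|H|>\varepsilon$ if $\varepsilon$ is small enough. Near this set, odd maps
are sections of a vector bundle over the quotient by $T$. Hence a small odd
perturbation of $G$ there makes $0$ a regular value, without changing the
degree in (1). Now
\[
G^{-1}(0)=\Delta\sqcup Z,
\]
where $Z$ is a compact invariant $k$-manifold on which $|H|>\varepsilon$. A
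regular fiber of a map to $\RR^k$ is null-homologous, so $Z$ is homologous to
$\Delta$ mod $2$.

(3) Count the preimages of a generic ray in $0\times\RR^{k+1}$. This shows
that the degree of $(G,H+\varepsilon e)$ is that of
$H+\varepsilon e:\Delta\sqcup Z\to\RR^{k+1}\setminus\{0\}$. On $\Delta$ this
map is constant. On $Z$ it is homotopic to the odd map $H/|H|$, whose degree
is $\chi^*(L)$ by Lemma \ref{l.BU}.
\end{proof}

\subsection{WI embeddings and leaves of foliations}\label{s.WI}

We draw two consequences of Theorem \ref{D}. The first computes the
obstruction.

\begin{proposition}\label{p.degree}
Let $L\subset\EE^n$ be compact and connected, with $k+2\leq n\leq2k$, and let
$\sigma$ be any framing of $L$. Then $2c(\sigma)=\chi(L)$ for $k$ even, and
$c(\sigma)=\chi^*(L)$ for $k$ odd.
\end{proposition}

\begin{proof}
For $k$ even, evaluate the Euler class of $\xi$ on
$\sigma_*[L]=c(\sigma)\iota_*[\e^k]$. Now let $k$ be odd, so that $k\geq3$.

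(1) Suppose that $c(\sigma)=0$. Regard $L$ as a submanifold of $\EE^{2k+1}$,
with the inessential framing $(\sigma,e_{n+1},\dots,e_{2k+1})$. Then $L$ and
$L'$ lie in distinct parallel hyperplanes, so they do not link. Theorem
\ref{D} gives $\chi^*(L)=0$.

(2) Suppose that $c(\sigma)=1$. Deform $(L,\sigma)$ near a point so that, in
suitable coordinates, $L$ is there a flat disk in $\EE^k\subset\EE^{k+1}$ and
$\sigma=(e_{k+1},\dots,e_n)$. Attach a small $1$-handle to this disk inside
$\EE^{k+1}$, and frame the modified piece by $\iota(v)$, where $v$ is its unit
normal in $\EE^{k+1}$. We obtain a framed submanifold
$\hat L\cong L\,\sharp\,(\e^1\times\e^{k-1})$.

The change in $c$ is the degree of $v$ on the modified piece. It can be read
off by attaching the same handle to a flat part of the boundary of a ball. By
Hopf's theorem, the Gauss map of the boundary of a compact domain has degree
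equal to the Euler characteristic of the domain. So the change is
$\chi(\e^1\times D^k)-\chi(D^{k+1})=-1$.

Thus $\hat L$ has $c=0$, and $\chi^*(\hat L)=0$ by (1). The handle raises the
Betti numbers $b_1$ and $b_{k-1}$ by one and keeps the others. Since
$1<k/2<k-1$, it follows that $\chi^*(L)=1$.
\end{proof}

The second consequence singles out the dimensions $3$ and $7$. Recall Adams'
theorem \cite{Ad}: a map $\e^{2k+1}\to\e^{k+1}$, $k\geq 1$, can have odd Hopf
invariant only if $k\in\{1,3,7\}$.

\begin{proposition}\label{p.adams}
A compact connected parallelizable manifold $L$ of odd dimension
$k\notin\{1,3,7\}$ has $\chi^*(L)=0$.
\end{proposition}

\begin{proof}
Embed $L$ in $\EE^{2k+1}$ and take an inessential framing $\sigma$ (Lemma
\ref{l.large}). Its Pontryagin--Thom map $\e^{2k+1}\to\e^{k+1}$ has $L$ and
$L'$ as regular fibers, so its Hopf invariant is $\pm\slk(\sigma)$. This
number is even by Adams' theorem, and Theorem \ref{D} applies.
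\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion and claim 1 follow from Corollary \ref{c.h} and Lemma
\ref{l.large}. Let $n\leq2k$, so that $k\geq2$. If $L$ is WI, it is
parallelizable and has an inessential framing. For odd $k$, Proposition
\ref{p.degree} then gives $\chi^*=0$ on each compact component.

Conversely, assume the conditions of claim 2 and take any framing $\sigma$. If
$k$ is even, each compact component has $\chi=0$, being parallelizable. If $k$
is odd, each has $\chi^*=0$, by hypothesis or by Proposition \ref{p.adams}. By
Proposition \ref{p.degree} and Construction \ref{k.degree}, $\sigma$ is
inessential. So $L$ is WI.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{B} and \ref{C}]
For Corollary \ref{B} it only remains to see that a parallelizable $L$ of
dimension $k\in\{3,7\}$ does have an embedding in $\EE^{2k}$ with trivial
normal bundle. Take any embedding, which exists by Whitney's theorem
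\cite{Wh44}. A tangent frame field $L\to\VV_{2k,k}$ pulls $\xi$ back to
$\nu(L)$. It is homotopic to a map into $\iota(\e^k)$, because the pair
$(\VV_{2k,k},\iota(\e^k))$ is $k$-connected. So $\nu(L)$ is induced from the
trivial bundle $T(\e^k)$.

Corollary \ref{C} follows from Theorem \ref{A}, since $\e^k$ is parallelizable
and $\chi^*(\e^k)=1$. This covers $n=k+1$ as well, because a leaf in
$\EE^{k+1}$ is also a leaf in $\EE^{k+1}\times\EE$.
\end{proof}

\subsection{Strong integrability}\label{s.SI}

\begin{const}\label{k.CI}
Call $\sigma$ a \emph{complete intersection (CI) framing} if
$\sigma_i=\nabla\Xi_i$ along $L$ for some smooth $\Xi:\EE^n\to\EE^m$ with
$\Xi^{-1}(0)=L$. By Proposition \ref{p.h}, $L$ is SI exactly when it has an
inessential CI framing.

Let $N$ be a thin closed tubular neighborhood of $L$, and put
$V=\EE^n\setminus\Int N$. A framing $\sigma$ defines $\theta:N\to\EE^m$ by
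$\theta(x+v)=(\langle\sigma_i(x),v\rangle)_i$ for $v\in\nu_x(L)$. It is CI if
and only if $\phi=\theta/|\theta|:\partial N\to\e^{m-1}$ extends over $V$. By
excision, the obstructions to this extension lie in the groups
\begin{equation}\label{obs}
H^{j+1}(V,\partial N;\pi_j(\e^{m-1}))\cong H^j(L;\pi_j(\e^{m-1})),
\qquad j\geq m-1 .
\end{equation}
\end{const}

\begin{proof}[Proof of Theorem \ref{E}]
Here $m-1=k$, so only the first obstruction occurs. Thus $\sigma$ is CI if and
only if the pullback by $\phi$ of the generator of $H^k(\e^k;\ZZ)$ extends to
$V$. A class in $H^k(\partial N;\ZZ)$ is determined by its values on the
meridian spheres and on the pushed-off components $L_i'$. For our class these
values are $1$ and $0$. By Alexander duality, the only class on $V$ with value
$1$ on every meridian is $\pm\lk(\cdot,L)$, where $L$ is oriented by $\sigma$.
Hence $\sigma$ is CI if and only if
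\begin{equation}\label{ci}
\slk(\sigma|_{L_i})+\ell_i=0\qquad\text{for all } i .
\end{equation}

(1) Let $k$ be odd. If $L$ is SI, then \eqref{ci} and Theorem \ref{D} give the
stated congruences. Conversely, assume the congruences and take an inessential
framing (Lemma \ref{l.large}). The left side of \eqref{ci} is then even. Twist
the framing over a disk in $L_i$ by the clutching map $g:\e^k\to SO(k+1)$ of
$T(\e^{k+1})$, or by its inverse. This changes $\slk(\sigma|_{L_i})$ by
$\pm\chi(\e^{k+1})=\pm2$. The framing stays inessential, because $g$ is
null-homotopic in $SO(k+2)\subset SO(n)$. After finitely many twists
\eqref{ci} holds.

(2) Let $k$ be even. Linking numbers are then antisymmetric. Rotating
$\sigma_m$ to $-\sigma_m$ through $\sigma_1$ shows that
$\lk(L_i',L_i)=\lk(L_i,L_i')$, so $\slk(\sigma|_{L_i})=0$. Thus \eqref{ci}
reads $\ell_i=0$. Every orientation of $L$ comes from an inessential framing,
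since we may change the sign of $\sigma_1$ on any component.
\end{proof}

\begin{remark}
The other results of \cite{HP} comparing WI and SI in $\EE^n$ follow too. If
$n\geq2k+2$, or if $n=2k+1$ and $L$ has no compact component, the groups
\eqref{obs} vanish and WI implies SI. If $n\leq2k$, all framings of a WI
submanifold are inessential by Proposition \ref{p.degree}. Such a submanifold
is therefore SI exactly when it has a CI framing.
\end{remark}

\section{Final remarks}

(1) Adams' theorem enters only through Proposition \ref{p.adams}. Without it
we have proved a criterion that is uniform in $k$. For $k+2\leq n\leq2k$, a
submanifold is WI if and only if its normal bundle is trivial and each compact
component has $\chi=0$ ($k$ even) or $\chi^*=0$ ($k$ odd). In particular the
obstruction in dimensions $3$ and $7$ is found without Adams' theorem.

(2) Some deep input is unavoidable in the other dimensions. By the criterion
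in (1), the standard $\e^k\subset\EE^{k+2}$ is not WI for any $k\geq2$. So
Theorem \ref{A} implies the Bott--Milnor--Kervaire theorem that $\e^k$ is
parallelizable only for $k\in\{1,3,7\}$.

\end{document}
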